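\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Sm}{\mathrm{Sm}}
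\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Rl}{Re}
\DeclareMathOperator*{\colim}{colim}

\title{Motivic homotopy theory as a localization of affine schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Morel--Voevodsky $\infty$-category of motivic spaces over an infinite field, or over $\Z$, is the localization of the ordinary category of affine schemes (taken in the smallest universe containing the base) at a class of maps which is stable under pullback. Over $\Z$, this localization arises from a model structure on commutative rings. Over any field, we describe the motivic mapping spaces out of a smooth affine scheme by explicit categories of spans of finite type, and deduce that every finite motivic space is an affine scheme of finite type. An example shows that singular schemes cannot be avoided.
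\end{abstract}

\maketitle

\section{Introduction}
The $\A^1$-homotopy theory of Morel and Voevodsky \cite{MV} is meant to be a homotopy theory of schemes, but it is not constructed by inverting maps of schemes. One first enlarges the category of smooth schemes over a base $k$ to the category of simplicial presheaves, and only then imposes Nisnevich descent and $\A^1$-invariance. The objects of the resulting $\infty$-category $\cH(k)$ have no evident relation to schemes, and its mapping spaces are computed by alternating sheafification and the singular construction infinitely often. For certain targets, such as the classifying space of vector bundles, a single singular construction suffices on affine schemes \cite{AHW}. In general the singular construction is not $\A^1$-local, even for smooth projective varieties \cite{BHS}. On the level of objects, Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO} ask which motivic homotopy types are represented by smooth schemes, and realize a large class of suspensions.

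A localization of an ordinary category can be much more concrete. Suppose that $W$ is a class of maps which is stable under composition and base change; following Nuiten \cite{Nui}, we call such maps hypercovers. The space of maps from $X$ to $Y$ in the localization at $W$ is then the group completion of the category $\Span^W(X,Y)$ of spans $X\leftarrow X'\rightarrow Y$ with left leg in $W$, and these categories assemble into a Segal space model for the localization \cite[Corollary 3.14, Theorem 4.8]{Nui} (see also \cite{Cis,Jar}).

The aim of this paper is to show that motivic homotopy theory is itself of this form. Every $k$-scheme defines a motivic space by means of its functor of points. When $k$ is an infinite field or $\Z$, we prove that the resulting functor on the ordinary category of all affine $k$-schemes induces an equivalence
$$
\Aff_k[U^{-1}]\simeq \cH(k),
$$
where $U$ consists of the maps which are motivic equivalences after every base change (Theorem \ref{thm:localization}). In particular, every motivic space is the spectrum of a commutative ring and every map of motivic spaces is a span of affine schemes. Over $\Z$ we prove more: the opposite of the category of commutative rings carries a model structure which is Quillen equivalent to that of Morel and Voevodsky (Theorem \ref{thm:model}). In these two statements the universe is assumed to contain no measurable cardinal above $|k|$. This can always be arranged by choosing the universe minimal, and for the model structure it is necessary (Remark \ref{rem:sharp}).

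The rings occurring in these theorems are large, but the maps between smooth varieties can be described in finite terms, and this requires no hypothesis on the field or on the universe. We give explicit generators for a class $W$ of hypercovers between affine schemes of finite type, whose definition does not refer to motivic homotopy theory, and prove that
$$
\Map_{\cH(k)}(X,Y)\simeq \big|\Span^W(X,Y)\big|
$$
for every smooth affine $X$ and \emph{every} scheme $Y$ (Theorem \ref{thm:spans}). This computes the motivic localization of a scheme in one step. It implies that the finite motivic spaces form a full subcategory of the localization at $W$, so that each of them is an affine scheme of finite type (Corollary \ref{cor:finite}). The middle term of a span is usually singular, and this is unavoidable: there is an $\A^1$-homotopy class of maps from $\mathbb{G}_m$ to an affine open subscheme of $\A^3$ which is not represented by any zig-zag of smooth schemes (Proposition \ref{prop:smooth}).

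The closest precedent for our treatment of general affine schemes is the theorem of Kan and Miller \cite{KM} that the ring of polynomial functions on a finite complex determines its homotopy type; our realization functor extends their construction to simplicial presheaves. Garkusha \cite{Gar} obtains model categories from rings and polynomial homotopies after enlarging the category of rings to a category of simplicial functors. Homotopy pushouts of affine varieties, formed by first replacing maps by closed immersions, were used by Fres\'an and Jossen \cite[Section 3]{FJ} in their work on Nori motives, and we use the same device. A theorem of the same kind as ours for noncommutative motives, with stable $\infty$-categories in place of schemes, is due to Ramzi, Sosnilo and Winges \cite{RSW}.

The paper is organized as follows. In Section \ref{sec:hypercovers} we introduce hypercovers of affine schemes and observe that pushouts along closed immersions are homotopy pushouts of motivic spaces, because smooth schemes are normal. In Section \ref{sec:spans} we show that the spaces of spans satisfy descent, which yields the results in finite type. In Section \ref{sec:affine} we study infinite colimits of affine schemes and prove the localization theorem and the existence of the model structure.

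\subsection*{Conventions}
Throughout, $k$ is a normal noetherian domain of finite dimension, and all schemes are $k$-schemes. We write $\Aff$ for the category of affine schemes and $\Var\subseteq\Aff$ for those of finite type, which need not be reduced or irreducible. Smooth schemes are of finite type. We write $\cP(\mathscr{C})$ for the $\infty$-category of presheaves of spaces on a category $\mathscr{C}$ and $|\mathscr{C}|$ for its group completion, i.e.\ its classifying space. A functor is a \emph{homotopy equivalence} if it induces one on classifying spaces; any functor with an adjoint is of this kind.

\section{Hypercovers of affine schemes}\label{sec:hypercovers}
Let $\cT\subseteq\Var$ be a skeleton of the category of connected smooth affine schemes. For $T\in\cT$ the ring $\cO(T)$ is a normal noetherian domain. Every scheme $Y$ defines a presheaf of sets $hY=\Hom(-,Y)$ on $\cT$, and $h$ preserves fiber products and finite disjoint unions. The aim of this section is to single out the maps of schemes that we will invert.

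By a \emph{Nisnevich square} we mean a cartesian square in $\Var$
\begin{equation}\label{diag:nis}\vcenter{\xymatrix@R=1.4pc{
V_g\ar[r]\ar[d] & V\ar[d]\\
X_g\ar[r] & X
}}\end{equation}
where $X_g$ is the locus where $g\in\cO(X)$ is invertible and $V\to X$ is \'etale and an isomorphism over $\{g=0\}$. Nisnevich sheaves on smooth schemes are the same as presheaves on smooth affine schemes which send $\emptyset$ to a point and these squares to pullback squares \cite[Proposition 2.3.2, Sections 3.2 and 3.3]{AHW}. Such a presheaf turns finite disjoint unions into products, so it is determined by its restriction to $\cT$. We can therefore identify $\cH(k)$ with the Bousfield localization of $\cP(\cT)$ at the maps
\begin{equation}\label{eq:generators}
h(X\times\A^1)\longrightarrow hX,\qquad\qquad hX_g\amalg^h_{hV_g}hV\longrightarrow hX
\end{equation}
with $X\in\cT$. The local objects are called \emph{motivic spaces} and the local equivalences \emph{motivic equivalences}. We regard any scheme as an object of $\cH(k)$ by means of $h$; for smooth schemes this has its usual meaning.

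\begin{definition}
A map in $\cP(\cT)$ is a \emph{universal equivalence} if all of its base changes are motivic equivalences. A map $p$ of affine schemes is a \emph{hypercover} if $h(p)$ is a universal equivalence. We write $U$ for the class of all hypercovers in $\Aff$.
\end{definition}

Part (4) of the following lemma is a form of Hoyois' result that motivic localization is locally cartesian \cite[Proposition 3.15]{Hoy}.

\begin{lemma}\label{lem:universal}
The following statements hold in $\cP(\cT)$.
\begin{enumerate}
\item A map $A\to B$ is a universal equivalence as soon as its base change along each map $hT\to B$ with $T\in\cT$ is a motivic equivalence.
\item Universal equivalences are stable under composition, base change and colimits in the arrow category.
\item The maps \eqref{eq:generators} are universal equivalences, for every scheme $X$ and every Nisnevich square respectively.
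\item If $B$ is a motivic space, then base change along any map $C\to B$ preserves motivic equivalences between objects over $B$. In particular, a motivic equivalence with target $B$ is universal.
\end{enumerate}
\end{lemma}
\begin{proof}
Colimits in $\cP(\cT)$ commute with base change and motivic equivalences are stable under colimits. Since every presheaf is a colimit of representables, this gives (1). It also gives the last part of (2): for a diagram of universal equivalences $A_i\to B_i$ and a map $C\to B=\colim B_i$, each $C\times_BA_i\to C\times_BB_i$ is a base change of $A_i\to B_i$. The rest of (2) is clear. Part (3) follows from (1), because the base change along a map $T\to X$ is one of the localizing maps.

For (4), let $\Sigma$ be the set of maps in $\cP(\cT)_{/B}$ whose underlying map is a localizing map, and let $A\to A'$ be the $\Sigma$-localization of an object over $B$. By (3), the colimit-preserving functor $C\times_B-\colon\cP(\cT)_{/B}\to\cH(k)$ inverts $\Sigma$, so it inverts $A\to A'$. In particular, $A\to A'$ is a motivic equivalence. Since $A'\to B$ is right orthogonal to the localizing maps and $B$ is a motivic space, $A'$ is a motivic space. A motivic equivalence $A_1\to A_2$ over $B$ therefore induces an equivalence $A_1'\simeq A_2'$, and (4) follows.
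\end{proof}

Thus $(\Aff,U)$ is a category with hypercovers in the sense of \cite{Nui}. The next lemma is the basic source of homotopy colimits among affine schemes.

\begin{lemma}\label{lem:pinch}
Let $Z\to X$ be a closed immersion and $Z\to Y$ an arbitrary map of affine schemes, with pushout $P=\Spec\big(\cO(X)\times_{\cO(Z)}\cO(Y)\big)$ in $\Aff$. Then $Y\to P$ is a closed immersion, and for every $T\in\cT$ the map $X\to P$ induces a bijection
$$
X(T)\smallsetminus Z(T)\longrightarrow P(T)\smallsetminus Y(T).
$$
Consequently, $hP$ is both the pushout and the homotopy pushout of $hX\leftarrow hZ\to hY$.
\end{lemma}
\begin{proof}
The ideal $I\subseteq\cO(X)$ of $Z$ is identified with the ideal $I\times 0$ of $\cO(P)$, whose quotient is $\cO(Y)$. Let $R=\cO(T)$. We have to show that a map $\phi\colon\cO(P)\to R$ with $\phi(I)\neq0$ extends uniquely to $\cO(X)$. Choose $i\in I$ with $\phi(i)\neq 0$. Since $\cO(P)[1/i]=\cO(X)[1/i]$, there is a unique extension $\psi\colon\cO(X)\to\mathrm{Frac}(R)$. For $b\in\cO(X)$ and all $n\geq 0$ we have
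$$
\psi(b)^n\phi(i)=\phi(b^ni)\in R.
$$
Hence $R[\psi(b)]\subseteq\phi(i)^{-1}R$ is a finite module over the noetherian ring $R$. As $R$ is normal, $\psi(b)\in R$. The last assertion follows since $hZ\to hX$ is a monomorphism.
\end{proof}

A \emph{gluing datum} is a diagram $X_1\leftarrow X_0\to X_2$ of two closed immersions in $\Var$. Its pushout $X$ in $\Aff$ is of finite type by the Artin--Tate lemma, since $\cO(X_1)\times\cO(X_2)$ is a finite module over the subring $\cO(X)$. The maps $X_i\to X$ are closed immersions, $X_0=X_1\times_XX_2$, and $X$ is also the pushout in the category of all schemes \cite[Section 5]{Fer}. We call the resulting square a \emph{gluing square}.

\begin{construction}\label{con:N}
Given a Nisnevich square \eqref{diag:nis}, choose a closed immersion $V\to X\times\A^m$ over $X$. It restricts to a closed immersion $V_g\to X_g\times\A^m$, while the graph of $1/g$ is a closed immersion $V_g\to V\times\A^1$. The projections induce a map
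$$
N=(X_g\times\A^m)\amalg_{V_g}(V\times\A^1)\longrightarrow X.
$$
\end{construction}

\begin{example}\label{ex:zariski}
Let $X\in\cT$ and let $f,g$ be nonzero functions generating the unit ideal. Take $V=X_f$, embedded in $X\times\A^1$ by $1/f$. Then $N$ is the hypersurface $(fs-1)(gt-1)=0$ in $X\times\A^2$, where $s,t$ are the coordinates on $\A^2$.
\end{example}

\begin{definition}\label{def:admissible}
Consider the following conditions on a class $W$ of maps in $\Var$:
\begin{enumerate}
\item[(a)] $W$ contains the isomorphisms and is stable under composition and base change.
\item[(b)] $W$ contains $\A^1\to\Spec k$ and the maps $N\to X$ of Construction \ref{con:N}.
\item[(c)] If the three components of a map of gluing data lie in $W$, then so does the induced map of pushouts.
\end{enumerate}
The maps in the smallest class satisfying (a)--(c) are called \emph{elementary hypercovers}. A class is \emph{admissible} if it satisfies (a)--(c) and consists of hypercovers.
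\end{definition}

\begin{lemma}\label{lem:admissible}
The class of all hypercovers in $\Var$ and the class of elementary hypercovers are both admissible.
\end{lemma}
\begin{proof}
It suffices to verify (a)--(c) for the first class. Conditions (a) and (c) follow from Lemmas \ref{lem:universal}(2) and \ref{lem:pinch}. Projections from affine spaces are hypercovers by Lemma \ref{lem:universal}(3). The same lemmas then show that both maps in $hN\to hX_g\amalg^h_{hV_g}hV\to hX$ are universal equivalences.
\end{proof}

\section{Mapping spaces between varieties}\label{sec:spans}
Fix an admissible class $W$, for example the elementary hypercovers. For $X\in\Var$ and a scheme $Y$, let $\Span^W(X,Y)$ be the category of pairs $(p\colon X'\to X,\ y\colon X'\to Y)$ with $p\in W$. Its morphisms are arbitrary maps over $X\times Y$. In this section we prove the following theorem and derive its consequences.

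\begin{theorem}\label{thm:spans}
Let $X$ be a smooth affine scheme and let $Y$ be any scheme. There is an equivalence
$$
\big|\Span^W(X,Y)\big|\simeq\Map_{\cH(k)}(X,Y)
$$
which sends a span $(p,y)$ to $y\circ p^{-1}$.
\end{theorem}

Fix $Y$ and abbreviate $\cS(X)=\Span^W(X,Y)$. Pullback of spans makes $F(X)=|\cS(X)|$ a presheaf of spaces on $\Var$, and $y\mapsto(\mathrm{id},y)$ defines a map of presheaves $Y\to F$. Our first lemma is the description of localizations from \cite[Section 3]{Nui}, in the form in which we need it, with $X$ as the variable.

\begin{lemma}\label{lem:F}
The presheaf $F$ sends maps in $W$ to equivalences, and $Y\to F$ is a colimit, in the arrow category of $\cP(\Var)$, of maps in $W$.
\end{lemma}
\begin{proof}
For $w\in W$, pullback of spans along $w$ has a left adjoint, given by composition with $w$. This proves the first assertion.

Let $\cK$ be the category of all pairs $(p\colon X'\to X,\ y\colon X'\to Y)$ with $p\in W$, whose morphisms are the commuting squares compatible with the maps to $Y$. Let $\tau\colon\cK\to\Var$ send such a pair to $X$. The value at $S$ of the presheaf $\colim_{\cK}X$ is $|S/\tau|$. Pullback defines a functor $S/\tau\to\cS(S)$, which is pseudonatural in $S$ and right adjoint to the inclusion. Hence $F\simeq\colim_{\cK}X$.

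On the other hand, the functor $\cK\to\Var/Y$ sending $(p,y)$ to $y$ is cofinal, because it has the left adjoint $y\mapsto(\mathrm{id},y)$. It follows that $\colim_{\cK}X'\simeq Y$, and that $Y\to F$ is the colimit of the maps $p\colon X'\to X$.
\end{proof}

The main step is to prove that $F$ satisfies descent for gluing squares. To this end we compute the homotopy fibers of restriction to a closed subscheme. Let $Z\to X$ be a closed immersion in $\Var$ and let $r\colon\cS(X)\to\cS(Z)$ be the pullback functor. For $C\in\cS(Z)$, the comma category $C/r$ consists of the objects $X'\in\cS(X)$ together with a map $C\to X'$ over $X\times Y$. Let $\cS(X;C)\subseteq C/r$ be the full subcategory on those for which $C\to X'$ is a closed immersion.

\begin{lemma}\label{lem:fiber}
The inclusion $\cS(X;C)\to C/r$ is a homotopy equivalence, and $|C/r|$ is the homotopy fiber of $F(X)\to F(Z)$ over $C$.
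\end{lemma}
\begin{proof}
Choose a closed immersion $\iota\colon C\to\A^n$. Sending $j\colon C\to X'$ to the closed immersion $(j,\iota)\colon C\to X'\times\A^n$ defines a functor $C/r\to\cS(X;C)$. The projection $X'\times\A^n\to X'$ is a natural transformation from each of its two composites with the inclusion to the identity. This proves the first assertion.

By Quillen's Theorem B \cite{Qui}, the second assertion follows if every map $u\colon C\to C'$ in $\cS(Z)$ induces a homotopy equivalence $u^*\colon C'/r\to C/r$. Suppose first that $u$ is a closed immersion. Then $u^*$ restricts to a functor $\cS(X;C')\to\cS(X;C)$. For $X'\in\cS(X;C)$, the map
$$
X'\amalg_CC'\longrightarrow X\amalg_ZZ=X
$$
lies in $W$ by condition (c). Its source maps to $Y$, being a pushout of schemes, and contains $C'$ as a closed subscheme. Thus $X'\mapsto X'\amalg_CC'$ is a left adjoint of the restricted functor, and $u^*$ is a homotopy equivalence.

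A general $u$ is the composite of the closed immersion $(u,\iota)\colon C\to C'\times\A^n$ and the projection $\pi\colon C'\times\A^n\to C'$, where $C'\times\A^n$ is an object of $\cS(Z)$ by means of $\pi$. The zero section of $\pi$ is a closed immersion in $\cS(Z)$, so $\pi^*$ is a homotopy equivalence by the 2-out-of-3 property. Hence so is $u^*$.
\end{proof}

\begin{proposition}\label{prop:gluing}
The presheaf $F$ sends $\emptyset$ to a point and gluing squares to pullback squares.
\end{proposition}
\begin{proof}
The category $\cS(\emptyset)$ is trivial. Let $X=X_1\amalg_{X_0}X_2$ be a gluing, let $C\in\cS(X_2)$ and put $C_0=C\times_{X_2}X_0=C\times_XX_1$. We compare the fiber of $F(X)\to F(X_2)$ over $C$ with the fiber of $F(X_1)\to F(X_0)$ over $C_0$. By Lemma \ref{lem:fiber}, the map between them is induced by the functor
$$
\cS(X;C)\longrightarrow\cS(X_1;C_0),\qquad X'\longmapsto X'\times_XX_1.
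$$
For $X_1'\in\cS(X_1;C_0)$, the diagram $X_1'\leftarrow C_0\to C$ is a gluing datum, and condition (c) shows that $X_1'\amalg_{C_0}C$ is an object of $\cS(X;C)$. A morphism from this object to $X'$ is a map $X_1'\to X'$ under $C_0$ and over $X\times Y$, or equivalently a morphism $X_1'\to X'\times_XX_1$ in $\cS(X_1;C_0)$. The functor therefore has a left adjoint and is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:spans})]
By Proposition \ref{prop:gluing}, $F$ turns finite disjoint unions into products. Given a Nisnevich square, the gluing square of Construction \ref{con:N} maps to it, and all four components of this map lie in $W$. Lemma \ref{lem:F} and Proposition \ref{prop:gluing} therefore show that $F$ sends Nisnevich squares to pullback squares. Since $F$ is also $\A^1$-invariant, its restriction $F|_{\cT}$ is a motivic space.

Restriction to $\cT$ preserves colimits, so by Lemma \ref{lem:F} the map $hY\to F|_{\cT}$ is a colimit of motivic equivalences. It is thus the motivic localization of $hY$, and for smooth affine $X$ we obtain
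$$
\Map_{\cH(k)}(X,Y)\simeq\Map_{\cP(\cT)}(hX,F|_{\cT})\simeq F(X).
$$
Finally, the diagonal of $X'$ is a morphism $(\mathrm{id},y)\to p^*(p,y)$ in $\cS(X')$. The map $\phi$ corresponding to $(p,y)$ therefore satisfies $\phi\circ p\simeq y$.
\end{proof}

\begin{corollary}
Let $X$ be a smooth affine scheme and let $Y$ be any scheme. Every $\A^1$-homotopy class of maps from $X$ to $Y$ is represented by a span $X\leftarrow X'\to Y$ whose left leg is an elementary hypercover. Two such spans represent the same class if and only if they both map to a third one.
\end{corollary}
\begin{proof}
It remains to see that having a common target is a transitive relation on the objects of $\cS(X)$. For this it suffices to find a common target for $C'$ and $C''$, given maps $C'\leftarrow C\to C''$. After embedding $C$ in $\A^n$, the gluing $(C'\times\A^n)\amalg_C(C''\times\A^n)$ is one, by means of the zero sections.
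\end{proof}

Let $\cH(k)^{\mathrm{fin}}$ be the $\infty$-category of \emph{finite} motivic spaces, i.e.\ the smallest full subcategory of $\cH(k)$ which contains the smooth affine schemes and is closed under finite colimits.

\begin{corollary}\label{cor:finite}
The $\infty$-category $\Var[W^{-1}]$ has finite colimits, and the functor $\Var[W^{-1}]\to\cH(k)$ preserves them. It restricts to an equivalence $\cV\simeq\cH(k)^{\mathrm{fin}}$, where $\cV$ is the full subcategory generated under finite colimits by the smooth affine schemes. In particular, every finite motivic space is equivalent to an affine scheme of finite type.
\end{corollary}
\begin{proof}
For $Y\in\Var$, Lemma \ref{lem:F} says that $F$ is the universal presheaf under $Y$ which inverts $W$. It is therefore the restriction of $\Map_{\Var[W^{-1}]}(-,Y)$ to $\Var$ (see \cite[Section 2]{Nui}). By Proposition \ref{prop:gluing}, the empty scheme is initial in $\Var[W^{-1}]$ and gluing squares are pushout squares there.

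Consider a diagram $Y_1\leftarrow X\to Y_2$ in $\Var[W^{-1}]$. Representing both maps by spans and taking the fiber product of their left legs, we may assume that it is a diagram in $\Var$. After embedding $X$ in $\A^n$ and replacing $Y_i$ by $Y_i\times\A^n$, it becomes a gluing datum. Hence its pushout exists, and it is preserved by the functor to $\cH(k)$ by Lemma \ref{lem:pinch}.

This functor induces a map $F|_{\cT}\to\Map_{\cH(k)}(-,Y)|_{\cT}$ under $hY$, which is an equivalence because both sides are motivic localizations of $hY$. The objects $X$ for which $\Map_{\Var[W^{-1}]}(X,Y)\to\Map_{\cH(k)}(X,Y)$ is an equivalence for all $Y$ thus include those of $\cT$, and they are closed under finite colimits. So $\cV\to\cH(k)$ is fully faithful and preserves finite colimits, and its essential image is $\cH(k)^{\mathrm{fin}}$.
\end{proof}

In particular, a functor on $\Var$ which inverts the elementary hypercovers inverts every motivic equivalence between smooth affine schemes, whether or not it satisfies any form of descent.

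We end this section by showing that these results fail for the category $\Sm$ of smooth schemes, even if one inverts the class $E$ of \emph{all} motivic equivalences in $\Sm$. The idea of embedding a singular scheme in a smooth one without creating new affine lines is taken from \cite[Lemma 4.4]{BHS}.

\begin{proposition}\label{prop:smooth}
There is an affine open subscheme $Y\subseteq\A^3$ for which the map
$$
\pi_0\Map_{\Sm[E^{-1}]}(\mathbb{G}_m,Y)\longrightarrow\pi_0\Map_{\cH(k)}(\mathbb{G}_m,Y)
$$
is not surjective.
\end{proposition}
\begin{proof}
Let $X=\mathbb{G}_m$ with coordinate $x$. The functions $f=x-1$ and $g=x^2-x+1$ are not units and generate the unit ideal. On $X\times\A^2$, put $q=(fs-1)(gt-1)$. Let $Y\subseteq X\times\A^2$ be the locus where
$$
1+q,\qquad 1+qs,\qquad 1+qt
$$
are invertible. It contains the closed subscheme $N=\{q=0\}$, and $N\to X$ is a hypercover by Example \ref{ex:zariski}. We will show that the class $\alpha$ of the span $X\leftarrow N\to Y$ is not in the image.

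Let $P=Y\amalg_NX$ be the pushout in $\Aff$, with its maps $\pi\colon Y\to P$ and $i\colon X\to P$. Then $\pi\circ\alpha\simeq i$. We claim that $P$ represents a motivic space, i.e.\ that every map $T\times\A^1\to P$ with $T\in\cT$ factors through $T$. By Lemma \ref{lem:pinch}, such a map either factors through $X$ or lifts to a map to $Y$ along which $q$ is nonzero. All units on $T\times\A^1$ lie in $\cO(T)$. This settles the first case. In the second case it shows that $x$, $q$, $qs$ and $qt$ lie in $\cO(T)$, and then so do $s$ and $t$. In the same way, the subschemes $X$, $X_f$ and $X_g$ of $P$ represent motivic spaces. The four presheaves of sets on $\Sm$ represented by these schemes therefore invert $E$.

For $S\in\Sm$, let $\Phi(S)$ be the image of $Y(S)\to P(S)$. If $S$ is connected, and hence integral, then
$$
\Phi(S)=\big(P(S)\smallsetminus X(S)\big)\cup X_f(S)\cup X_g(S).
$$
Indeed, a map which does not factor through $X$ lifts uniquely to $Y$ on every nonempty affine open subscheme of $S$, by Lemma \ref{lem:pinch}. A map to $X$ lifts to $Y$ if and only if it lifts to $N$, which means that $f$ or $g$ becomes invertible on $S$.

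A map in $E$ is bijective on connected components, since constant sheaves of sets are motivic spaces, and it restricts to a motivic equivalence on each component by Lemma \ref{lem:universal}(4). The displayed formula now shows that $\Phi$ inverts $E$. It thus defines a subpresheaf of $\Map_{\cH(k)}(-,P)$ on $\Sm[E^{-1}]$, and $\pi\in\Phi(Y)$. If $\alpha$ came from $\Sm[E^{-1}]$, we would get $i=\pi\circ\alpha\in\Phi(X)$. This is false, because the identity of $X$ factors through neither $X_f$ nor $X_g$.
\end{proof}

\section{Motivic spaces as affine schemes}\label{sec:affine}
The aim of this section is to recover all of $\cH(k)$ from the category $\Aff$. Except in the final remark, we make the following assumption:
\begin{itemize}
\item[$(*)$] $k$ is an infinite field or $\Z$, and no small measurable cardinal exceeds $|k|$.
\end{itemize}
Measurable cardinals are inaccessible, so the second part holds if `small' means of cardinality less than the first inaccessible cardinal above $|k|$. As usual, localizations of large categories are formed in a larger universe.

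\subsection{Some infinite colimits of affine schemes}
A colimit in $\Aff$ is the spectrum of a limit of rings, and typically has many points which do not come from the terms of the diagram. We show that in two cases these points are invisible to smooth schemes. Call a closed immersion $Z\to X$ of affine schemes \emph{split} if $\cO(X)\to\cO(Z)$ has an additive section. Split closed immersions are stable under coproducts, pushouts, retracts and transfinite composition in $\Aff$.

We use the following theorem of S\k{a}siada and {\L}o\'s \cite[Section 94]{Fuc}. Let $G$ be a countable torsion-free abelian group with no nonzero divisible subgroup, and let $I$ be a set such that there is no measurable cardinal $\leq|I|$. Then every homomorphism $\prod_{i\in I}M_i\to G$ from a product of abelian groups vanishes on $\prod_{i\notin I_0}M_i$ for some finite $I_0\subseteq I$. (The general case follows from the case $M_i=\Z$, by restricting along products of homomorphisms $\Z\to M_i$.)

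\begin{lemma}\label{lem:infinite}
The functor $h$ from $\Aff$ to presheaves of sets on $\cT$ preserves small coproducts. If $k=\Z$, it also preserves transfinite compositions of split closed immersions.
\end{lemma}
\begin{proof}
Let $R=\cO(T)$ with $T\in\cT$ and let $\phi\colon\prod_{i\in I}B_i\to R$ be a map of $k$-algebras. Since $R$ is a domain, the subsets $J\subseteq I$ whose idempotent $e_J$ is sent to $1$ form an ultrafilter $\mathcal{F}$. For the first assertion we have to show that $\mathcal{F}$ is principal.

Suppose that $k$ is an infinite field, and choose a maximal ideal $\mathfrak{m}\subseteq R$. For $a\in k^I$, the image of $\phi(a)$ in the finite extension $R/\mathfrak{m}$ is a root of a nonzero polynomial $p$ over $k$. The element $p(a)\in k^I$ is a unit times the idempotent of its support, so this support is not in $\mathcal{F}$. Thus $a$ takes finitely many values on a set in $\mathcal{F}$, and hence is constant on a set in $\mathcal{F}$. As $a$ was arbitrary, $\mathcal{F}$ is closed under intersections of $|k|$ sets. If it were not principal, its degree of completeness would be a measurable cardinal $\kappa$ with $|k|<\kappa\leq|I|$ \cite[Chapter 10]{Jec}, contrary to $(*)$.

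Suppose that $k=\Z$. Then $R$ is countable and torsion-free. Being finitely generated, it has a residue field of some characteristic $\ell>0$, and $\bigcap_n\ell^nR=0$ by Krull's intersection theorem. The theorem of S\k{a}siada and {\L}o\'s therefore applies to $G=R$. It shows that $\mathcal{F}$ contains a finite set, so that it is principal.

For the second assertion, let $\lambda$ be a limit ordinal and let $(B_\alpha)_{\alpha\leq\lambda}$ be a continuous inverse system of rings in which $B_{\alpha+1}\to B_\alpha$ is an additively split surjection, with kernel $M_\alpha$. By transfinite induction, the splittings give additive isomorphisms
$$
B_\alpha\cong B_0\times\prod_{\beta<\alpha}M_\beta
$$
under which the transition maps are the projections. A ring map $B_\lambda\to R$ vanishes on the product of all but finitely many $M_\beta$, so it factors through $B_\alpha$ for some $\alpha<\lambda$.
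\end{proof}

\subsection{The localization of affine schemes}
Let $\cM$ be the category of simplicial presheaves on $\cT$, with the Bousfield localization of the projective model structure which presents $\cH(k)$. It is a combinatorial simplicial model category with generating cofibrations $hT\times\partial\Delta^n\to hT\times\Delta^n$. Coproducts, pushouts along monomorphisms and filtered colimits in $\cM$ are homotopy colimits, so they preserve motivic equivalences.

Let $\Delta^n_k=\Spec k[t_0,\dots,t_n]/(\sum t_i-1)$ be the algebraic simplex. The singular construction is part of an adjunction
$$
\Rl\colon\cM\rightleftarrows\Aff\colon\Sing,\qquad \Sing(Y)(T)_n=Y(T\times\Delta^n_k),
$$
where $\Rl(A)=\Spec\Hom(A,\Sing\A^1)$ and $\Rl(hT\times\Delta^n)=T\times\Delta^n_k$. The natural map $hY\to\Sing Y$ is a motivic equivalence \cite[Section 2.3]{MV}. Since $T\times\Delta^n_k$ is again connected, smooth and affine, $\Sing$ preserves the colimits appearing in Lemmas \ref{lem:pinch} and \ref{lem:infinite}. It also sends closed immersions to monomorphisms.

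\begin{theorem}\label{thm:localization}
Assume $(*)$. The functor $h\colon\Aff\to\cH(k)$ exhibits $\cH(k)$ as the localization of $\Aff$ at the motivic equivalences, and also as its localization at the class $U$ of hypercovers.
\end{theorem}

We will construct an inverse by realizing simplicial presheaves which are built using only coproducts and pushouts.

\begin{lemma}\label{lem:split}
The functor $\Rl$ sends cofibrations to split closed immersions.
\end{lemma}
\begin{proof}
It suffices to treat $hT\times\partial\Delta^n\to hT\times\Delta^n$, and we may assume $n\geq1$. The simplicial ring $\cO(T\times\Delta^\bullet_k)$ is a Kan complex. It is contractible, because its homotopy groups are modules over $\pi_0$, in which the coordinate on $\Delta^1_k$ identifies $0$ and $1$. Hence
$$
\cO(T\times\Delta^n_k)\longrightarrow\cO\big(\Rl(hT\times\partial\Delta^n)\big)
$$
is surjective. Its kernel consists of the functions vanishing on every face, i.e.\ of the multiples of $d=t_1\cdots t_n(1-t_1-\dots-t_n)$. The map is therefore obtained from $\Z[t_1,\dots,t_n]\to\Z[t_1,\dots,t_n]/(d)$ by tensoring with $\cO(T)$. The latter map has an additive section: the leading coefficient of $d$ in any monomial order is $-1$, so the quotient is a free abelian group.
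\end{proof}

Let $X$ be an affine scheme. A map $A\to hX$ in $\cM$ induces a map $\Rl(A)\to X$, adjoint to $A\to hX\to\Sing X$. For every map $T\to X$ with $T\in\cT$, the unit of the adjunction then induces a map
\begin{equation}\label{eq:unit}
A\times_{hX}hT\longrightarrow\Sing\Rl(A)\times_{\Sing X}\Sing T=\Sing\big(\Rl(A)\times_XT\big).
\end{equation}
Its source is a homotopy fiber product, because $hX$ is discrete. Call $A$ \emph{well realized} if \eqref{eq:unit} is a motivic equivalence for all $X$, all $A\to hX$ and all $T\to X$. For $X=T=\Spec k$, this says that the unit $A\to\Sing\Rl(A)$ is a motivic equivalence.

\begin{lemma}\label{lem:well}
The well realized objects are closed under small coproducts and under pushouts along cofibrations. They include $hS\times K$ for every $S\in\cT$ and every finite simplicial set $K$.
\end{lemma}
\begin{proof}
As functors of an object $A$ over $hX$, both sides of \eqref{eq:unit} preserve coproducts and pushouts along cofibrations, and send cofibrations to monomorphisms. For the right hand side this follows from Lemmas \ref{lem:pinch}, \ref{lem:infinite} and \ref{lem:split}. This proves the first assertion.

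By induction on the dimension of $K$, the second assertion reduces to the case $K=\Delta^n$. A map $hS\times\Delta^n\to hX$ factors through $hS$. With $S'=S\times_XT$, the map \eqref{eq:unit} takes the form $hS'\times\Delta^n\to\Sing(S'\times\Delta^n_k)$. The inclusion of a vertex gives compatible motivic equivalences from $hS'$ to both sides.
\end{proof}

\begin{construction}\label{con:Q}
Given $A\in\cM$, define objects $A_n$ over $A$ as follows. Put $A_{-1}=\emptyset$, and obtain $A_n$ from $A_{n-1}$ by attaching one copy of $hT\times\Delta^n$ for each commuting square
$$\xymatrix@R=1.4pc{
hT\times\partial\Delta^n\ar[r]\ar[d] & A_{n-1}\ar[d]\\
hT\times\Delta^n\ar[r] & A
}$$
with $T\in\cT$. All simplices of degree $<n$ in $\colim_m A_m$ lie in $A_{n-1}$, so $\colim_m A_m\to A$ is a sectionwise trivial fibration. Let $QA$ be the mapping telescope of the $A_n$, i.e.\ the pushout of
$$
\coprod_nA_n\times\Delta^1\longleftarrow\coprod_nA_n\times\partial\Delta^1\longrightarrow\coprod_nA_n.
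$$
This defines a functor $Q\colon\cM\to\cM$ with a natural sectionwise weak equivalence $QA\to A$. By Lemma \ref{lem:well} and induction on $n$, the object $A_n\times K$ is well realized for every finite $K$. The left map above is a cofibration, so $QA$ is well realized too. We write $\rho=\Rl\circ Q\colon\cM\to\Aff$.
\end{construction}

\begin{proof}[Proof (of Theorem \ref{thm:localization})]
There are natural motivic equivalences
$$
A\longleftarrow QA\longrightarrow\Sing\rho(A),
$$
which show in particular that $\rho$ preserves motivic equivalences. For $Y\in\Aff$, let $\epsilon\colon\rho(\Sing Y)\to Y$ be adjoint to the equivalence $Q\Sing Y\to\Sing Y$. That equivalence is the composite of the unit of $Q\Sing Y$ with $\Sing(\epsilon)$, so $\epsilon$ is a natural motivic equivalence. Hence $\Sing$ and $\rho$ induce inverse equivalences between the localizations of $\Aff$ and $\cM$ at the motivic equivalences. The second localization is $\cH(k)$, and $\Sing$ is naturally equivalent to $h$. This proves the first assertion.

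It remains to show that every motivic equivalence $f\colon X\to Y$ of affine schemes becomes invertible in $\Aff[U^{-1}]$. Observe first that if $A\to hX$ is a universal equivalence, then $\rho(A)\to X$ is a hypercover. Indeed, for every $T\to X$ the map $QA\times_{hX}hT\to hT$ is a motivic equivalence, and hence so is $\rho(A)\times_XT\to T$, because $QA$ is well realized.

Now choose a fibrant replacement $hY\to B$ in $\cM$ and form the homotopy fiber product
$$
A=hX\times_BB^{\Delta^1}\times_BhY.
$$
The maps $hX\to B$ and $hY\to B$ are universal equivalences by Lemma \ref{lem:universal}(4). The projections of $A$ are base changes of these, so they induce hypercovers $a\colon\rho(A)\to X$ and $b\colon\rho(A)\to Y$. The identity of $hX$ likewise induces a hypercover $c\colon\rho(hX)\to X$. Constant paths define a map $\sigma\colon hX\to A$, and
$$
a\circ\rho(\sigma)=c,\qquad\qquad b\circ\rho(\sigma)=f\circ c.
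$$
The first equation shows that $\rho(\sigma)$ is invertible in $\Aff[U^{-1}]$, and the second then shows that $f$ is.
\end{proof}

Applying \cite[Corollary 3.14, Theorem 4.8]{Nui} to the category with hypercovers $(\Aff,U)$, we obtain a description of the objects, the mapping spaces and the composition of $\cH(k)$.

\begin{corollary}
Assume $(*)$. Every motivic space is equivalent to an affine scheme. For arbitrary affine schemes $X$ and $Y$ there is an equivalence
$$
\Map_{\cH(k)}(X,Y)\simeq\big|\Span^U(X,Y)\big|,
$$
and the Segal space $|\Span(\Aff,U)|$ of \cite{Nui}, in which spans are composed by fiber product, is a model for $\cH(k)$.
\end{corollary}

\subsection{A model structure on commutative rings}
Over $\Z$, the second part of Lemma \ref{lem:infinite} allows us to work with arbitrary cell complexes.

\begin{theorem}\label{thm:model}
Let $k=\Z$ and assume that there is no small measurable cardinal. The category $\Aff$, i.e.\ the opposite of the category of commutative rings, carries a cofibrantly generated model structure whose weak equivalences are the motivic equivalences and whose fibrations are the maps sent to fibrations by $\Sing$. The adjunction $\Rl\colon\cM\rightleftarrows\Aff\colon\Sing$ is a Quillen equivalence.
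\end{theorem}
\begin{proof}
We claim that for every cofibration $A\to B$ in $\cM$ and every map $\Rl(A)\to Y$ in $\Aff$, the natural map
\begin{equation}\label{eq:comparison}
\Sing(Y)\amalg_AB\longrightarrow\Sing\big(Y\amalg_{\Rl(A)}\Rl(B)\big)
\end{equation}
is a motivic equivalence. By Lemmas \ref{lem:pinch} and \ref{lem:split}, its target is the pushout of $\Sing Y\leftarrow\Sing\Rl(A)\to\Sing\Rl(B)$. For a generating cofibration the claim thus follows from Lemma \ref{lem:well}. It then also holds for a pushout of a generating cofibration, since this gives rise to the same map \eqref{eq:comparison}.

Let $A=B_0\to B_1\to\cdots$ be a transfinite sequence of such pushouts and put $Y_\alpha=Y\amalg_{\Rl(A)}\Rl(B_\alpha)$. We prove the claim for $A\to B_\alpha$ by induction. At a successor ordinal, \eqref{eq:comparison} factors as
$$
\big(\Sing(Y)\amalg_AB_\alpha\big)\amalg_{B_\alpha}B_{\alpha+1}\longrightarrow\Sing(Y_\alpha)\amalg_{B_\alpha}B_{\alpha+1}\longrightarrow\Sing(Y_{\alpha+1}).
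$$
The first map is an equivalence by the inductive hypothesis and the second by the case of a single cell. At a limit ordinal we use Lemma \ref{lem:infinite}. Every cofibration is a retract under $A$ of such a composite, so the claim follows.

We now verify the hypotheses of Kan's transfer theorem \cite[Theorem 11.3.2]{Hir}: the realizations of the generating cofibrations and generating trivial cofibrations must permit the small object argument, and $\Sing$ must send transfinite compositions of pushouts of the latter to weak equivalences. The category $\Aff$ is complete and cocomplete, and all relative cell complexes in question are split closed immersions. Since $\Sing$ preserves transfinite compositions of these and every $A\in\cM$ is small, the adjunction shows that $\Rl(A)$ is small relative to them. If $A\to B$ is a trivial cofibration, the claim shows that each pushout $Y\to Y\amalg_{\Rl(A)}\Rl(B)$ is a motivic equivalence. By Lemma \ref{lem:infinite}, so is every transfinite composition of such pushouts. The model structure therefore exists.

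Taking $A=\emptyset$ and $Y=\emptyset$ in \eqref{eq:comparison}, we see that the unit $B\to\Sing\Rl(B)$ is a weak equivalence for every cofibrant $B$. Since $\Sing$ preserves and detects weak equivalences, the adjunction is a Quillen equivalence.
\end{proof}

\begin{remark}\label{rem:sharp}
The hypothesis on cardinals in Theorem \ref{thm:model} is necessary. More generally, suppose that some small measurable cardinal exceeds $|k|$, or that $k$ is a finite field. Then no model structure on $\Aff$ presents $\cH(k)$ by means of $h$.

Indeed, let $P$ be a cofibrant replacement of $\Spec k$ in such a model structure, and choose a map $T\to P$ with $T\in\cT$. If $k$ is finite, replace $T$ by one of its closed points. In either case there are a small set $I$ and a nonprincipal ultrafilter $\mathcal{F}$ on it such that every function $I\to\cO(T)$ is constant on a set in $\mathcal{F}$. The coproduct $Y=\Spec\cO(P)^I$ of cofibrant objects would remain a coproduct in $\cH(k)$. As in Lemma \ref{lem:infinite}, idempotents define a map from $hY$ to the constant presheaf on the set of ultrafilters on $I$, which is a motivic space. This map would be determined by its restrictions to the summands, so it would take only principal values. But it sends the point $\cO(P)^I\to\cO(T)^I\to\cO(T)$ defined by $\mathcal{F}$ to $\mathcal{F}$.

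We do not know whether Theorem \ref{thm:localization} remains true in these two situations, nor whether there is a model structure over an infinite field. The results of Section \ref{sec:spans} hold in all of these cases.
\end{remark}

\end{document}
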